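\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\pf}{\noindent {\bf PROOF.} \quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
\Large{Mahler Measure and Cyclic Polygons:\\ a Short Proof of Lal\'{\i}n's Formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lal\'{\i}n \cite{L} expressed the Mahler measure of $t(x^m-1)y-(x^n-1)$ through the volumes of ideal hyperbolic polyhedra over certain cyclic polygons. We give a short, self-contained proof without case analysis. It rests on the fact that the vertices of each polygon form two geometric progressions, with ratios $\alpha^m$ and $\alpha^{-n}$. The proof determines all the signs in the formula, and it corrects the original statement in two respects.
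\end{abstract}

\section{Introduction}

For a nonzero polynomial $R\in\dC[x,y]$, the logarithmic Mahler measure is the mean value of $\log|R|$ on the torus $\TT^2=\{|x|=|y|=1\}$:
\[ \mm(R):=\frac{1}{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|R(\e^{\ii\sigma},\e^{\ii\phi})|\,\dd\sigma\,\dd\phi. \]
The basic tool for computing it is Jensen's formula: the mean value of $\log|ay-b|$ on $|y|=1$ is $\log\max(|a|,|b|)$.

Starting with Smyth's evaluation of $\mm(1+x+y)$ in \cite{S}, many such measures have turned out to be combinations of values of the Bloch--Wigner dilogarithm $D$. Boyd and Rodriguez Villegas \cite{BRV} proved this for $p(x)y-q(x)$ with $p$ and $q$ cyclotomic. We only need $D$ on the unit circle, where it may be defined by
\begin{equation}\label{eq:D}
D(\e^{\ii\omega}):=-\int_0^\omega\log|\e^{\ii s}-1|\,\dd s .
\end{equation}
The integral is odd in $\omega$, and it has period $2\pi$ by Jensen's formula. Hence $D(\bar z)=-D(z)$ and $D(\pm1)=0$.

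Some of these formulas have a geometric meaning. Cassaigne and Maillot \cite{M} related $\mm(a+bx+cy)$ to the volume of an ideal hyperbolic tetrahedron over a triangle. Vandervelde \cite{V1} found a similar relation between $axy+bx+cy+d$ and cyclic quadrilaterals. Lal\'{\i}n \cite{L} then obtained polygons with any number of sides from the family
\[ R_t(x,y)=t(x^m-1)y-(x^n-1),\qquad t\in\dC^*, \]
where $m$ and $n$ are coprime positive integers. Her result involves
\[ Q(x)=\frac{(x^n-1)(x^{-n}-1)}{(x^m-1)(x^{-m}-1)}-|t|^2 . \]
We leave aside the trivial case $m=n=|t|=1$, in which $Q$ vanishes identically, and we use the following notation.
\begin{itemize}
\item $\alpha_1,\dots,\alpha_N$ are the roots of $Q$ with $|\alpha|=1$ and $\im\alpha>0$, listed by increasing argument and repeated according to multiplicity.
\item $\epsilon=\pm1$ is the sign of $Q(\e^{\ii\sigma})$ for $\sigma$ just above $0$.
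\item $\delta=1$ if $Q(\e^{\ii\sigma})<0$ for $\sigma$ just below $\pi$, and $\delta=0$ otherwise.
\end{itemize}

\begin{thm}\label{main}
The distinct $\alpha_k$ correspond bijectively to the admissible polygons of type $(m,n)$. If $P_k$ is the polygon of $\alpha_k$ and $\epsilon_k=\epsilon(-1)^{k+1}$, then
\begin{equation}\label{eq:main}
\pi\mm(R_t)=\delta\pi\log|t|+\frac{2}{mn}\sum_{k=1}^N\epsilon_k\Vol(\pi^*(P_k))
+\epsilon\sum_{k=1}^N(-1)^k\log|t|\,\arg\alpha_k .
\end{equation}
\end{thm}

An admissible polygon is a cyclic polygon with $n$ sides of length $1$ and $m$ of length $|t|$, subject to a condition on their directions, and $\pi^*(P)$ is the ideal polyhedron over $P$. Both notions are recalled in section 3.

This is Theorem 1 of \cite{L}, with explicit signs and with two necessary corrections. First, the factor $\delta$ is missing in \cite{L}. The behavior of $Q$ at $-1$ shows that $\delta\log|t|$ equals $\log|t|$ if $n$ is even, $\max(\log|t|,0)$ if $mn$ is odd, and $0$ if $m$ is even. Second, the polygons have to be counted with multiplicity, which matters only for finitely many values of $|t|$. Repeated terms cancel in pairs, so our alternating sums agree with those of \cite{L}, which run over the roots of odd multiplicity.

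The only earlier proof that we know is the one in \cite{L}. It examines the multiplicities of $Q$ at $\pm1$, defines the central angles of a polygon by parity tables, and checks existence with the law of sines. It then matches the signs of the volumes in four cases, and inverts the construction by a congruence with two further cases. Here the study of $\pm1$ disappears, and the other steps are replaced by one fact: $\alpha\mapsto(\alpha^m,\alpha^{-n})$ maps the unit circle bijectively onto $\{(u,v)\in\TT^2: u^nv^m=1\}$.

The tools are all known. Our use of Jensen's formula is that of \cite{BRV} and \cite{L}, and general forms of it are due to Vandervelde \cite{V2} and to Guilloux and March\'e \cite{GM}. Cyclic polygons are described by the quotients of consecutive vertices in Robbins's work \cite{R}. The parametrization above occurs in section 5 of \cite{L}, where it serves to solve gluing equations for $t=1$. Our contribution is to observe that it also proves the main theorem. Finally, we need the volume of one tetrahedron, which is classical (see Milnor \cite{Mil}) and which we recompute.

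Section 2 evaluates the Mahler measure, and section 3 identifies the polygons and their volumes. The examples in section 4 show that both corrections are needed.

\section{A preliminary formula}

Rotating $y$ does not change $\mm(R_t)$, so from now on we take $t>0$.

\begin{prop}\label{prop}
We have
\[ \pi\mm(R_t)=\delta\pi\log t+\epsilon\sum_{k=1}^N(-1)^k
\left(\frac{D(\alpha_k^n)}{n}-\frac{D(\alpha_k^m)}{m}+\log t\,\arg\alpha_k\right). \]
\end{prop}

\pf Put
\[ g(\sigma)=\log\frac{|\e^{\ii n\sigma}-1|}{t\,|\e^{\ii m\sigma}-1|},\qquad
F(\sigma)=\frac{D(\e^{\ii m\sigma})}{m}-\frac{D(\e^{\ii n\sigma})}{n}-\sigma\log t . \]
By (\ref{eq:D}), $F(\sigma)=\int_0^\sigma g$. Apply Jensen's formula in $y$. Since $\log|x^m-1|$ has mean zero and $g$ is even, we get
\[ \pi\mm(R_t)=\pi\log t+\int_0^\pi\max(g,0)\,\dd\sigma . \]

Both $g(\sigma)$ and $Q(\e^{\ii\sigma})$ have the sign of the trigonometric polynomial
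\[ |\e^{\ii n\sigma}-1|^2-t^2|\e^{\ii m\sigma}-1|^2=|\e^{\ii m\sigma}-1|^2\,Q(\e^{\ii\sigma}). \]
Its zeros in $(0,\pi)$, with multiplicity, are the $\sigma_k=\arg\alpha_k$, because $1$ is the only common root of $x^m-1$ and $x^n-1$. So $g$ has sign $\epsilon(-1)^k$ on the (possibly empty) interval $(\sigma_k,\sigma_{k+1})$, where $\sigma_0=0$ and $\sigma_{N+1}=\pi$. As $F(0)=0$,
\begin{align*}
\int_0^\pi\max(g,0)\,\dd\sigma
&=\sum_{k=0}^N\frac{1+\epsilon(-1)^k}{2}\bigl(F(\sigma_{k+1})-F(\sigma_k)\bigr)\\
&=(1-\delta)F(\pi)-\epsilon\sum_{k=1}^N(-1)^kF(\sigma_k).
\end{align*}
It remains to insert $F(\pi)=-\pi\log t$. \qed

\section{The main result}

We first recall the geometric objects of \cite{L}.

\begin{defi}
Consider a closed polygon inscribed in a circle, possibly self-intersecting, with a family of $n$ sides of length $1$ and a family of $m$ sides of length $t$. It is admissible of type $(m,n)$ if any two sides in the same family turn the same way around the center.
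\end{defi}

A diameter is regarded as turning either way. Polygons that differ by an isometry of the plane, or by the order of their sides, are identified. We discard the flat polygon whose sides are all the same diameter; it has volume zero and can occur only when $t=1$.

We work in the half-space $\HH^3=\dC\times\dR_{>0}$, whose volume element at $(r\e^{\ii\phi},h)$ is $h^{-3}r\,\dd h\,\dd r\,\dd\phi$. Similarities of $\dC$ extend to isometries of $\HH^3$, so we always rescale a polygon $P$ to be inscribed in the unit circle. To a side from $z$ to $z\e^{\ii\omega}$, with $|\omega|\le\pi$, attach the tetrahedron formed by the points above the unit hemisphere that project into the triangle $0,z,z\e^{\ii\omega}$. Count its volume with the sign of $\omega$. The sum over all sides is, by definition, $\Vol(\pi^*(P))$. It is the signed volume of the ideal pyramid over $P$ with apex $\infty$. Reflecting $P$ reverses its sign, which is left open in \cite{L}. We fix the sign by using the representatives $P(\alpha)$ below.

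\begin{thm}\label{theo}
For $|\alpha|=1$, let $P(\alpha)$ be the polygon with successive vertices
\[ 1,\ \alpha^{m},\ \alpha^{2m},\ \dots,\ \alpha^{nm},\ \alpha^{n(m-1)},\ \dots,\ \alpha^{n},\ 1 . \]
Then $\alpha\mapsto P(\alpha)$ is a bijection from the set $\{\alpha_1,\dots,\alpha_N\}$ onto the set of admissible polygons of type $(m,n)$. With $P_k=P(\alpha_k)$ and $\epsilon_k=\epsilon(-1)^{k+1}$,
\begin{equation}\label{eq:thm}
\epsilon\sum_{k=1}^N(-1)^k\left(\frac{D(\alpha_k^n)}{n}-\frac{D(\alpha_k^m)}{m}\right)
=\frac{2}{mn}\sum_{k=1}^N\epsilon_k\Vol(\pi^*(P_k)).
\end{equation}
\end{thm}

\pf The length and the turning direction of a chord determine the rotation that takes its first endpoint to its second. So an admissible polygon amounts to a pair of rotations $(u,v)\in\TT^2$, one for each family, such that
\begin{equation}\label{eq:uv}
u^nv^m=1,\qquad |v-1|=t\,|u-1|\neq0 .
\end{equation}
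The first condition says that the polygon closes up, and the second that its side lengths have ratio $t$. Reflection identifies $(u,v)$ with $(\bar u,\bar v)$.

Choose integers $a,b$ with $am+bn=1$. The maps
\[ \alpha\mapsto(\alpha^m,\alpha^{-n}),\qquad (u,v)\mapsto u^av^{-b} \]
are mutually inverse between the unit circle and the solutions of $u^nv^m=1$ in $\TT^2$. The pair $(\alpha^m,\alpha^{-n})$ describes $P(\alpha)$, and it satisfies the second condition in (\ref{eq:uv}) exactly when $\alpha\ne1$ and $Q(\alpha)=0$. The flat polygon corresponds to $\alpha=-1$, and reflection to $\alpha\mapsto\bar\alpha$. Thus each admissible polygon comes from exactly one root with $\im\alpha>0$. This proves the bijection.

Now take a side from $\e^{-\ii\theta}$ to $\e^{\ii\theta}$, with $0<\omega=2\theta<\pi$. Its tetrahedron is given by $|\phi|\le\theta$, $r\le\cos\theta/\cos\phi$ and $h\ge\sqrt{1-r^2}$. Integrating in $h$ and then in $r$, we find that the volume is
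\begin{align*}
\int_{-\theta}^{\theta}\int_0^{\frac{\cos\theta}{\cos\phi}}\frac{r\,\dd r\,\dd\phi}{2(1-r^2)}
&=-\frac14\int_{-\theta}^{\theta}\log\frac{\sin(\theta+\phi)\sin(\theta-\phi)}{\cos^2\phi}\,\dd\phi\\
&=-\frac12\int_0^{\omega}\log\frac{\sin s}{\cos(s/2)}\,\dd s=\frac12D(\e^{\ii\omega}).
\end{align*}
Here we put $s=\theta\pm\phi$ in the sines and $s=2|\phi|$ in the cosine, and used $\sin s/\cos(s/2)=|\e^{\ii s}-1|$. The signed volume and $D(\e^{\ii\omega})$ are both odd in $\omega$ and vanish at $\omega=\pi$, so the result holds for every side. Summing over the sides of $P(\alpha)$,
\begin{equation}\label{eq:vol}
2\,\Vol(\pi^*(P(\alpha)))=nD(\alpha^m)+mD(\alpha^{-n})=nD(\alpha^m)-mD(\alpha^n).
\end{equation}
This gives (\ref{eq:thm}) term by term. \qed

Substituting (\ref{eq:thm}) into Proposition \ref{prop} proves Theorem \ref{main}.

\section{Some examples}

We abbreviate $V_k=\Vol(\pi^*(P_k))$ and $\sigma_k=\arg\alpha_k$.

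\begin{ex} Let $m=2$ and $n=1$, so that $R_t=(x-1)\bigl(t(x+1)y-1\bigr)$.
\end{ex}

Here $Q(\e^{\ii\sigma})=(2\cos\frac{\sigma}{2})^{-2}-t^2$ and $\delta=0$. If $t>\frac12$, then $N=1$ and $\epsilon=-1$. The polygon $P_1$ is the triangle with sides $1,t,t$, traversed clockwise, and its base angles are $\sigma_1/2$. We obtain
\[ \pi\mm(R_t)=|V_1|+\sigma_1\log t, \]
which is the isosceles case of the Cassaigne--Maillot formula.

If $t\le\frac12$, there are no roots and no polygons, and $\mm(R_t)=0$. Jensen's formula confirms this directly, since $|t(x+1)|\le1$ on the unit circle. Without the factor $\delta$, formula (\ref{eq:main}) would give the wrong value $\log t$. \qed

\begin{ex} Let $m=1$, $n=4$ and $t^2=\frac{32}{27}$.
\end{ex}

With $M=2\cos\sigma$, we have
\[ Q(\e^{\ii\sigma})=M^3+2M^2-\tfrac{32}{27}=\left(M-\tfrac23\right)\left(M+\tfrac43\right)^2 . \]
So there are two admissible polygons, $P_1$ and $P_2=P_3$, and
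\[ \tfrac{\pi}{3}<\sigma_1<\tfrac{\pi}{2},\qquad \tfrac{2\pi}{3}<\sigma_2=\sigma_3<\tfrac{3\pi}{4}. \]
Both sides of (\ref{eq:thm}) equal $\frac12(V_1-V_2+V_3)=\frac12V_1$.

By (\ref{eq:D}), $D(\e^{\ii\omega})$ is positive on $(0,\pi)$ and strictly decreasing on $[\frac{\pi}{3},\pi]$. Since $\pi<4\sigma_1<2\pi$ and $\sigma_2<4\sigma_2-2\pi<\pi$, we get $D(\alpha_1^4)<0<D(\alpha_2^4)<D(\alpha_2)$. Then (\ref{eq:vol}) gives
\[ 0<V_2<2D(\alpha_2)<2D(\alpha_1)<V_1 . \]
Hence $|V_1\pm V_2|\ne V_1$. If each polygon were counted once, (\ref{eq:thm}) would fail for every choice of signs. \qed

\section{Final Remark}

By (\ref{eq:vol}), the function used in section 2 is
\[ F(\sigma)=\frac{2}{mn}\Vol\bigl(\pi^*(P(\e^{\ii\sigma}))\bigr)-\sigma\log t . \]
The proof therefore says that the admissible polygons are the zeros of $F'$ in $(0,\pi)$, and that $\pi\mm(R_t)-\pi\log t$ is the total ascent of $F$ on that interval. The function $mnF$ is also the functional by which Kou\v{r}imsk\'a, Skuppin and Springborn \cite{KSS} construct convex cyclic polygons, evaluated at $n$ angles $m\sigma$ and $m$ angles $-n\sigma$.

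\begin{thebibliography}{99}

\bibitem{BRV} D. W. Boyd and F. Rodriguez Villegas, Mahler's measure and the dilogarithm (I), \emph{Canad. J. Math.} {\bf 54} (2002), 468--492.

\bibitem{GM} A. Guilloux and J. March\'e, Volume function and Mahler measure of exact polynomials, \emph{Compos. Math.} {\bf 157} (2021), 809--834.

\bibitem{KSS} H. Kou\v{r}imsk\'a, L. Skuppin and B. Springborn, A variational principle for cyclic polygons with prescribed edge lengths, arXiv:1506.08069.

\bibitem{L} M. N. Lal\'{\i}n, Mahler measure and volumes in hyperbolic space, \emph{Geom. Dedicata} {\bf 107} (2004), 211--234. Our numbering and corrections refer to arXiv:math/0401010.

\bibitem{M} V. Maillot, G\'eom\'etrie d'Arakelov des vari\'et\'es toriques et fibr\'es en droites int\'egrables, \emph{M\'em. Soc. Math. Fr.} {\bf 80} (2000).

\bibitem{Mil} J. Milnor, Hyperbolic geometry: the first 150 years, \emph{Bull. Amer. Math. Soc. (N.S.)} {\bf 6} (1982), 9--24.

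\bibitem{R} D. P. Robbins, Areas of polygons inscribed in a circle, \emph{Discrete Comput. Geom.} {\bf 12} (1994), 223--236.

\bibitem{S} C. J. Smyth, On measures of polynomials in several variables, \emph{Bull. Austral. Math. Soc.} {\bf 23} (1981), 49--63.

\bibitem{V1} S. Vandervelde, A formula for the Mahler measure of $axy+bx+cy+d$, \emph{J. Number Theory} {\bf 100} (2003), 184--202.

\bibitem{V2} S. Vandervelde, The Mahler measure of parametrizable polynomials, arXiv:math/0611159.

\end{thebibliography}

\end{document}
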